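\documentclass[a4paper,reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{The Lamperti representation of all multi-self-similar\\ Markov processes on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov process in $\R^d$ is multi-self-similar with index $\alpha$ if multiplying its coordinates by
$c_1,\dots,c_d>0$ amounts to multiplying time by $\prod_ic_i^{\alpha_i}$. Chaumont and Lamine represented such
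processes as time-changed Markov additive processes, provided that they are Hunt processes on a union of open orthants
and are absorbed on leaving it. We classify them on the whole space and for every $\alpha\in\R^d$, assuming only that
the transition function is weakly continuous at time $0$. They are in one-to-one correspondence with explicit systems
made of finitely many Markov additive processes, recurrent extensions along curves, and exit laws. The key step is a
dichotomy: on each communicating class the process is automatically Feller, unless it is confined to finitely many
curves, in which case it becomes Feller when their common end is added. At the level of resolvents we also remove
the continuity assumption.
\end{abstract}

\noindent {\it Keywords}: Multi-self-similarity, Lamperti representation, Markov additive process, Feller property,
recurrent extension.\\

\noindent {\it AMS MSC 2020}: 60G18, 60J25, 60J35

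\section{Introduction}

Fix $\alpha\in\R^d$. For $g,x\in\R^d$, write $gx=(e^{g_1}x_1,\dots,e^{g_d}x_d)$ and $\bar g=\langle\alpha,g\rangle$.
A transition function $(P_t)$ has the multi-scaling property of index $\alpha$ if
\begin{equation}\label{scal}
P_{e^{\bar g}t}(gx,gB)=P_t(x,B)
\end{equation}
for all $g\in\R^d$, $t\ge0$, all states $x$ and all Borel sets $B$. Jacobsen and Yor \cite{jy} introduced this property and
extended Lamperti's theorem \cite{la} to it on $(0,\infty)^d$. Chaumont and Lamine \cite[Theorem 2]{cl} went on to
unions of open orthants. For $\alpha\in[0,\infty)^d$, they proved that the formula
\begin{equation}\label{lamp}
X^{(i)}_t=J^{(i)}_{\tau_t}\exp\xi^{(i)}_{\tau_t},\qquad \tau_t=\inf\Big\{u:\int_0^ue^{\bar\xi_v}\,dv>t\Big\},
\end{equation}
is a bijection between Markov additive processes (MAP's) $(J,\xi)$ in $\{-1,1\}^d\times\R^d$ and Hunt processes which
satisfy (\ref{scal}) and are absorbed when they leave the orthants.\\

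This leaves out natural processes. Absorption is justified in \cite{cl} by Proposition~1 there (we refer to the arXiv
version), which asserts that all points of the coordinate hyperplanes are absorbing. A factor $c_1$ is missing from the
scaling identity in its proof, and the assertion fails. Indeed, if $B$ is a Brownian motion, then
\begin{equation}\label{ex1}
X_t=(x_1+B_t/x_2,\,x_2)\ \mbox{ if $x_2\ne0$},\qquad X_t=x\ \mbox{ if $x_2=0$},
\end{equation}
is a continuous strong Markov process on $\R^2$ with index $(2,2)$, and it leaves the point $(0,1)$. The Hunt
assumption is a restriction too. If $\alpha_1+\dots+\alpha_d=2$, then
\begin{equation}\label{ex2}
X_t=(1+B_{t/r(x)})\,x,\qquad r(x)=|x_1|^{\alpha_1}\cdots|x_d|^{\alpha_d},
\end{equation}
defines a transition function on the union of the open orthants which satisfies (\ref{scal}). This process remembers
its direction while passing through the origin, and it is not of the form (\ref{lamp}).\\

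In this paper we give the full classification. The state space may be all of $\R^d$, the index is arbitrary, and we
only assume that
\begin{equation}\label{cont}
P_t(x,\cdot)\rightarrow\delta_x\quad\mbox{weakly as $t\downarrow0$, for every $x$.}
\end{equation}
Theorem \ref{feller} shows that on each communicating class the process is automatically Feller, with one exception.
The class may split into invariant \emph{leaves}, each lying on finitely many curves, and the process then becomes
Feller once a \emph{vertex} is added to each leaf. Our main result, Theorem \ref{main}, is a one-to-one correspondence
between the transition functions satisfying (\ref{scal}) and (\ref{cont}) and explicit data which we call Lamperti
systems. On unions of open orthants, it follows that (\ref{lamp}) holds without any Hunt assumption when there are no
vertices, and that this is exactly when the process is Feller (Corollary \ref{orth}). This settles the question on the
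Feller property left open at the end of Section 2.2 of \cite{cl}. Finally, Theorem \ref{nocont} removes (\ref{cont}).
In that generality we classify resolvents, which determine $P_t(x,\cdot)$ for almost every $t$.\\

Lamperti representations for other scaling properties are given in \cite{cpr}, \cite{acgz} and \cite{ve}, always
for strong Markov processes and up to the exit from the domain. The behavior at the origin of self-similar processes
is studied in \cite{cc}, \cite{ckpr}, \cite{ddk} and \cite{krsy} (entrance) and in \cite{ri1}, \cite{ri2}, \cite{fi} and
\cite{ppr} (recurrent extensions). Our Propositions \ref{over} and \ref{spider} adapt the results on the line to
finitely many rays, including lattice and reducible cases. The overshoot criterion and the use of a dual exponentially
tilted process come from these works, and the resolvent formula (\ref{ext}) is classical, see \cite{ro}. The use of
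the Choquet--Deny theorem in Theorem \ref{feller} is borrowed from renewal theory \cite[Chapter XI]{fe}, where groups
of rank one are also the exception \cite{ps}. The regularization in Proposition \ref{version} follows Ray \cite{ra}.

\section{Structure of multi-self-similar transition functions}

\subsection{Regular and singular points.}

For $s\in\{-1,0,1\}^d$, let $Q_s=\{x\in\R^d:\sign(x)=s\}$. These sets, which we call \emph{strata}, are the orbits of
the action $x\mapsto gx$. Note that $s\in Q_s$. The state space $E$ is any union of strata, together with an isolated
cemetery point $\partial$. This point is fixed by every $g$ and is counted as a stratum. A kernel $N$ is
\emph{equivariant} if $N(gx,gB)=N(x,B)$ for all $g,x,B$.

\begin{definition}
A multi-self-similar Markov process (mssMp) with index $\alpha\in\R^d$ is a Markov process $\{X,\p_x\}$ on $E$, with
$\partial$ absorbing, whose Borel transition function satisfies (\ref{scal}) and (\ref{cont}). Nothing is assumed about
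its paths. Two mssMp's with the same transition function are identified.
\end{definition}

For $f\in\mathcal{C}_b(E)$ the map $t\mapsto P_tf(x)$ is right continuous. Hence $(P_t)$ is determined by its
normalized resolvent $R_\lambda=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt$, which satisfies
\begin{equation}\label{res}
R_\lambda=\tfrac\lambda\mu R_\mu+\big(1-\tfrac\lambda\mu\big)R_\mu R_\lambda,\qquad
(R_\lambda f)\circ g=R_{\lambda e^{\bar g}}(f\circ g).
\end{equation}
The measures $R_\lambda(x,\cdot)$, $\lambda>0$, have the same null sets. In the supremum norm, (\ref{res}) gives
\begin{gather}
\|R_\lambda-R_\mu\|\le2|1-\lambda/\mu|,\qquad \|R_\mu R_\lambda-R_\lambda\|\le2\lambda/\mu,\label{norm}\\
\|(R_\lambda f)\circ g-R_\lambda f\|\le\|f\circ g-f\|+2|1-e^{\bar g}|\,\|f\|.\label{equi}
\end{gather}
Moreover, if $f$ is bounded and continuous on each stratum, then so is $R_\lambda f$.

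A point $x\in\R^d$ is \emph{regular} if $x_i\ne0$ whenever $\alpha_i\ne0$. We then set
$r(x)=\prod_{\alpha_i\neq0}|x_i|^{\alpha_i}$, so that $r(gx)=e^{\bar g}r(x)$. All other points, including $\partial$, are
\emph{singular}. The next result replaces Proposition 1 of \cite{cl}. We denote by $(e_i)$ the canonical basis.

\begin{proposition}\label{points} Let $\{X,\p_x\}$ be a mssMp.
\begin{itemize}
\item[$1.$] If $x$ is regular and $x_i=0$, then $X^{(i)}_t=0$, $\p_x$-a.s.\ on $\{X_t\ne\partial\}$. Moreover,
$P_t(x,Q_{\sign(x)})\to1$ as $t\downarrow0$.
\item[$2.$] If $x$ is singular and not absorbing, there is exactly one $i$ such that $x_i=0\ne\alpha_i$. Moreover
$\alpha_i>0$, and $P_t(x,\cdot)$ is carried by $\{x+ue_i:u\ne0\}$ for every $t>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $x_i=0$ and apply (\ref{scal}) with $g\in\R e_i$, which fixes $x$. If $\alpha_i=0$, the law of $X_t^{(i)}$ is
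invariant under dilations, so it is carried by $0$. Since $Q_{\sign(x)}$ is open in the subspace that it spans, part 1
follows from (\ref{cont}).

If $\alpha_i\ne0$, then $P_t(x,\{\partial\})$ and the law of $(X_t^{(j)})_{j\ne i}$ do not depend on $t>0$. By
(\ref{cont}), $X_t\in x+\R e_i$ a.s. So $x$ is absorbing if there are two such indices. Also, $X_t^{(i)}$ has the law of
$t^{1/\alpha_i}X_1^{(i)}$, so that (\ref{cont}) makes $x$ absorbing if $\alpha_i<0$. Finally $p=P_t(x,\{x\})$ does not
depend on $t>0$, and
\[p=P_{1+u}(x,\{x\})=p^2+\int_{y\ne x}P_1(x,dy)P_u(y,\{x\})\longrightarrow p^2\quad\mbox{as }u\downarrow0.\]
Hence $p=0$ unless $x$ is absorbing.
\end{proof}

Let $A$ be the set of absorbing singular points and $D$ the set of the other singular points, which we call
\emph{gates}. Both are unions of strata. Since $P_t(y,D)=0$ for $y\in D$ and $t>0$, the events $\{X_t\in D\}$ are pairwise
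a.s.\ disjoint. Only countably many of them have positive probability, and so $R_\lambda(x,D)=0$ for all $x$.

\subsection{Classes and leaves.}

For regular signs $s,s'$, say that $s$ leads to $s'$ if $R_1(x,Q_{s'})>0$ for one, and hence for all, $x\in Q_s$. This
relation is reflexive by Proposition \ref{points} and transitive by (\ref{res}). Its communicating classes are simply
called \emph{classes}. The elements of a class $C$ have the same zero coordinates. For any set $C$ of regular signs
with this property, let
\[Q_C=\bigcup_{s\in C}Q_s,\qquad G_C=\{g\in\R^d:g_i=0\mbox{ whenever }s_i=0\}.\]
The map $(s,g)\mapsto gs$ identifies $C\times G_C$ with $Q_C$. If $C$ is a class, the restrictions $R^C_\lambda$ of
$R_\lambda$ to $Q_C$ are sub-Markov kernels which still satisfy (\ref{res})--(\ref{equi}). The class is \emph{closed} if
they are Markov kernels.

Let $H$ be a closed subgroup of $G_C$ and let $\gamma:Q_C\to G_C/H$ satisfy $\gamma(gx)=g+\gamma(x)$. The partition of
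$Q_C$ into the level sets of $\gamma$ is a \emph{foliation} with group $H$, and these sets are its \emph{leaves}. A leaf
consists of one $H$-orbit in each $Q_s$, $s\in C$. A kernel $K$ \emph{preserves} the foliation if $K(x,\cdot)$ is always
carried by the leaf of $x$.

\begin{lemma}\label{cd}
Let $K$ be an equivariant sub-Markov kernel on $Q_C$ such that $K(x,Q_s)>0$ for all $x\in Q_C$ and $s\in C$. There is a
finest foliation preserved by $K$. Every bounded continuous solution of $K\psi=\psi$ is constant on its leaves, and
vanishes unless $K1=1$.
\end{lemma}
\begin{proof}
The kernel $K$ defines a Markov random walk on $C\times G_C$. Let $k_{ss'}\ne0$ be the measure on $G_C$ which governs its
displacement during a step from $s$ to $s'$. Fix $s_0$, let $\sigma$ be the possibly defective law of the displacement at
the first return to $s_0$, and let $H$ be the closed group generated by $\supp\sigma$. Choose $a_s\in\supp k_{s_0s}$ and
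$b_s\in\supp k_{ss_0}$. If $z\in\supp k_{ss'}$, then $a_s+z+b_{s'}$ and $a_{s'}+b_{s'}$ belong to $H$. Hence $K$ preserves
the foliation given by $\gamma(gs)=g-a_s$ modulo $H$. Any preserved foliation has a group containing $H$ and has $s_0$ and
$a_ss$ in the same leaf, so it is coarser.

If $K1\ne1$, then $K^n1\to0$ and $\psi=0$. Otherwise, by optional stopping, $g\mapsto\psi(gs_0)$ is a bounded continuous
$\sigma$-harmonic function. The Choquet--Deny theorem \cite{chd} states that such a function is $H$-periodic. Stopping
at the first visit to $Q_{s_0}$ shows that $\psi$ is constant on leaves.
\end{proof}

The \emph{foliation of a class} $C$ is the one that this lemma associates with
\begin{equation}\label{K}
K(x,\cdot)=R^C_{1/r(x)}(x,\cdot),
\end{equation}
which is equivariant by (\ref{res}). We call a foliation \emph{one-dimensional} if $H=\R v$ or $H=\mathbb{Z}v$, for some
$v$ with $\bar v>0$. In that case we add to each leaf a point $o$, its \emph{vertex}, on which $\gamma$ takes the same
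value as on the leaf and $r(o)=0$. The set of vertices is $V_C$. We give $Q_C\cup V_C$ the topology in which $Q_C$ is
open and $x_n\to o$ if and only if $\gamma(x_n)\to\gamma(o)$ and $r(x_n)\to0$. This space is locally compact with a
countable base, the map $(\gamma,r)$ is proper on it, and the action of $\R^d$ extends continuously.

\subsection{A dichotomy for the Feller property.}

The Feller property always refers to the space $\mathcal{C}_0$ of continuous functions vanishing at infinity. We
will use the following standard consequence of the Hille--Yosida theorem. A sub-Markov resolvent which maps
$\mathcal{C}_0$ into itself, and satisfies $R_\lambda f\to f$ pointwise as $\lambda\to\infty$ for $f\in\mathcal{C}_0$, is
the resolvent of a Feller process.

\begin{theorem}\label{feller}
For each class $C$ of a mssMp, exactly one of the following holds.
\begin{itemize}
\item[{\rm(F)}] $(R^C_\lambda)$ is the resolvent of a possibly killed Feller process on $Q_C$.
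\item[{\rm(V)}] $C$ is closed, its foliation is one-dimensional, and $(R^C_\lambda)$ extends to the resolvent of a
conservative Feller process on $Q_C\cup V_C$. The extension satisfies $(\ref{res})$. For $o\in V_C$, the measure
$R_\lambda(o,\cdot)$ is carried by the leaf of $o$ and has full support in it.
\end{itemize}
\end{theorem}
\begin{proof}
We drop the superscript $C$. The two cases exclude each other, since under (V) the function $R_\lambda f$ does not
vanish at infinity in $Q_C$ when $f>0$. Assume that (F) fails.

\emph{Step 1: limits at infinity.} There are $f\in\mathcal{C}_0(Q_C)$, $\lambda>0$, $s\in C$ and $g_n\to\infty$ in $G_C$
such that
\begin{equation}\label{far}
R_\lambda f(g_ns)=R_{\lambda e^{\bar g_n}}(f\circ g_n)(s)
\end{equation}
stays away from $0$. For each $\mu_0>0$, the measures $R_\mu(s,\cdot)$, $\mu\ge\mu_0$, are tight, by (\ref{norm}) and
because they tend to $\delta_s$ as $\mu\to\infty$. Since $f\circ g_n\to0$ locally uniformly, we must have
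$\bar g_n\to-\infty$.

Consider any sequence with $\bar g_n\to-\infty$. By (\ref{norm}), (\ref{equi}) and the Arzel\`a--Ascoli theorem, it has a
subsequence along which $(R_\lambda f)\circ g_n$ converges locally uniformly, for all $\lambda$ and all
$f\in\mathcal{C}_0(Q_C)$. With $u=R_\lambda f$, (\ref{norm}) and (\ref{K}) give
\[|K(u\circ g_n)-u\circ g_n|(x)=|Ku-u|(g_nx)\le2\lambda e^{\bar g_n}r(x)\|f\|\longrightarrow0.\]
So each limit solves $K\psi=\psi$ and, by Lemma \ref{cd}, is constant on leaves. For the sequence in (\ref{far}) one
limit is not zero, so $C$ is closed.

\emph{Step 2: an entrance law.} The measure $R_\lambda(g_ns,\cdot)$ is carried by the leaf of $g_ns$, so $\gamma(g_ns)$
stays in a compact set. Along a subsequence, $g_n$ is therefore the sum of some $h_n\in H$ and a convergent sequence.
Using (\ref{equi}), we obtain a leaf $L$ and measures $m_\lambda$ on $L$, not all zero, such that
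$R_\lambda(h_nx,\cdot)\to m_\lambda$ vaguely, for all $x\in L$ and $\lambda>0$. Passing to the limit in (\ref{res}), with
Fatou's lemma for the inequality, we get for $h\in H$ and $\lambda<\mu$,
\begin{equation}\label{ent}
m_\lambda(f)=m_{\lambda e^{\bar h}}(f\circ h),\qquad
m_\lambda\ge\tfrac\lambda\mu m_\mu+\big(1-\tfrac\lambda\mu\big)m_\mu R_\lambda.
\end{equation}
As $R_\lambda1=1$, the mass $m_\lambda(1)$ is nonincreasing in $\lambda$. It is also invariant under
$\lambda\mapsto\lambda e^{\bar h_n}$, so it is a positive constant, and the inequality in (\ref{ent}) is an equality.
Let $\nu_\lambda=m_\lambda/m_\lambda(1)$. These probability measures satisfy (\ref{ent}) with equality. In particular,
$\nu_\mu R_\lambda\to\nu_\lambda$ in total variation as $\mu\to\infty$.

\emph{Step 3: the group.} By (\ref{norm}), $\lambda\mapsto\nu_\lambda$ is continuous in total variation. Given $c>0$,
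choose a compact set $B$ with $\nu_\lambda(B)>1/2$ for $|\log\lambda|\le c$. If $h\in H$ and $|\bar h|\le c$, then
$\nu_1(hB)=\nu_{e^{\bar h}}(B)>1/2$, so that $hB$ meets $B$. Hence the homomorphism $h\mapsto\bar h$ is proper on $H$. Its
kernel is a compact subgroup of $G_C$, thus trivial, and its image is a nontrivial closed subgroup of $\R$. So the
foliation is one-dimensional.

\emph{Step 4: the limit at a vertex.} Let $u=R_\lambda f$ with $f\in\mathcal{C}_0(Q_C)$, and let $h'_n\in H$ be any
sequence with $\bar h'_n\to-\infty$. By Step 1, along a subsequence $u\circ h'_n$ converges on $L$ to a constant. This
constant is
\[\lim_n\nu_1(u\circ h'_n)=\lim_n\nu_{e^{-\bar h'_n}}(R_\lambda f)=\nu_\lambda(f).\]
Therefore $R_\lambda(x,\cdot)\to\nu_\lambda$ vaguely, and so weakly, as $x$ tends to the vertex $o$ within $L$. By
scaling, such a limit exists in every leaf. We take it as the definition of $R_\lambda$ at the vertex. Then
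(\ref{res})--(\ref{equi}) extend to $Q_C\cup V_C$.

Let now $f\in\mathcal{C}_0(Q_C\cup V_C)$. The function $R_\lambda f$ is continuous on $Q_C$ and on each leaf completed
by its vertex, so it is continuous by (\ref{equi}). It tends to $0$ as $\gamma(x)\to\infty$, because leaves are preserved,
and as $r(x)\to\infty$, by the argument following (\ref{far}). The first identity in (\ref{ent}) and tightness show that
$\nu_\lambda\to\delta_o$ as $\lambda\to\infty$. Hence the extension is a Feller resolvent. Finally, the support of
$\nu_\lambda$ does not depend on $\lambda$. By (\ref{ent}) it is $H$-invariant and meets each $Q_s$, $s\in C$, so it is $L$.
\end{proof}

\begin{remark}\label{only}
This proof uses only (\ref{res}), the communication between the signs of $C$, and the convergence
$R^C_\lambda(x,\cdot)\to\delta_x$. It applies to any resolvent on $Q_C$ with these properties.
\end{remark}

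\subsection{A strong Markov version.}

Set $\hat Q_C=Q_C$ in case (F) and $\hat Q_C=Q_C\cup V_C$ in case (V). Let $\hat E$ be the topological sum of the
spaces $\hat Q_C$ and of the strata of $A$. Thus $\hat E$ is obtained from $E$ by removing the gates and adding the
vertices. The kernels $R_\lambda$ are defined on $\hat E$, they preserve $\mathcal{C}_b(\hat E)$, and $R_\lambda f\to f$
pointwise on $\hat E$ for $f\in\mathcal{C}_b(\hat E)$.

A vertex \emph{lies over} a singular point $y$ if its leaf is contained in a line $y+\R e_i$ with $y_i=0$ and
$\alpha_i>0$. There is at most one such $y$, and it is the Euclidean limit of the leaf as $r\to0$.

\begin{proposition}\label{version}
For every $y\in E$, the measures $R_\lambda(y,\cdot)$ converge weakly in $\hat E$, as $\lambda\to\infty$, to a probability
measure $\iota(y,\cdot)$. The kernel $\iota$ is equivariant. If $y\notin D$, then $\iota(y,\cdot)=\delta_y$, and if $y\in D$,
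then $\iota(y,\cdot)$ is carried by the vertices lying over $y$.

Under each $\p_x$ there is a right continuous strong Markov process $\hat X$ on $\hat E$, with resolvent $(R_\lambda)$,
such that for all $t\ge0$ the law of $\hat X_t$ given $\mathcal{F}_t=\sigma(X_u,u\le t)$ is $\iota(X_t,\cdot)$.
\end{proposition}
\begin{proof}
Choose a countable dense set $\mathbb{T}\subset(0,\infty)$ such that $\p_x(X_t\in D)=0$ for $t\in\mathbb{T}$. For bounded
Borel $f\ge0$, the process $e^{-t}R_1f(X_t)$, $t\in\mathbb{T}$, is a nonnegative supermartingale. Almost surely it has right
limits and, if it is positive at some time, it is bounded away from $0$ before that time.

First let $f$ be the indicator of a set $Q_C$, or of a member of a countable base of $A$. We see that along
$\mathbb{T}$, the process $X$ never returns to a class that it has left, and is constant once it is in $A$. So each
$t\ge0$ has a right neighborhood in $\mathbb{T}$ which is spent in a single $Q_C$ or at a single point of $A$.

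Next let $f$ run through a countable dense set of nonnegative functions of $\mathcal{C}_0(\hat Q_C)$, extended by $0$. By
Theorem \ref{feller}, the restrictions of the functions $R_1f$ to $\hat Q_C$ extend continuously to its one-point
compactification and separate its points. So $\hat X_t=\lim_{\mathbb{T}\ni u\downarrow t}X_u$ exists there. Taking $f>0$
shows that this limit is not the point at infinity. We have defined a right continuous $\hat E$-valued process.

For $f\in\mathcal{C}_b(\hat E)$ we have
$\e_x(R_\lambda f(\hat X_t)\,|\,\mathcal{F}_t)=\lim_{\mathbb{T}\ni u\downarrow t}P_{u-t}R_\lambda f(X_t)=R_\lambda f(X_t)$.
Letting $\lambda\to\infty$ gives the existence of $\iota$ (take $t=0$) and the conditional law of $\hat X_t$. Equivariance
follows from (\ref{res}). In particular $\hat X_t=X_t$ a.s.\ on $\{X_t\notin D\}$. Hence
\[\e_x\Big(\int_0^\infty\lambda e^{-\lambda u}f(\hat X_{T+u})\,du\,\Big|\,\mathcal{F}_{T+}\Big)=R_\lambda f(\hat X_T)
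\quad\mbox{on }\{T<\infty\}\]
for every stopping time $T$. Indeed, approximate $T$ from above by $\mathbb{T}$-valued stopping times, apply the Markov
property of $X$, and use the continuity of $R_\lambda f$. By Laplace inversion, this is the strong Markov property.

If $x$ is a gate, Proposition \ref{points} gives $r(X_t)\to0$ in probability, so $\hat X_0$ is a vertex. Since
$R_1(x,\cdot)=\iota R_1(x,\cdot)$ is carried by the line $x+\R e_i$, so is $R_1(\hat X_0,\cdot)$ a.s. By Theorem
\ref{feller}, $\hat X_0$ lies over $x$.
\end{proof}

\section{Time changes and classification}

\subsection{Markov additive processes and their transforms.}

Let $C$ be a set of regular signs with the same zero coordinates. A MAP on $Q_C$ is a right continuous, possibly
killed Markov process $Y$ on $Q_C$ with an equivariant transition function. Writing $Y^{(i)}=J^{(i)}e^{\xi^{(i)}}$ with
$(J,\xi)\in C\times G_C$, we recover the usual definition, see \cite[Section XI.2]{as}. Such a process is Feller. The
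component $J$ is a finite Markov chain, $\xi$ evolves as a L\'evy process between its jumps, and killing occurs at a rate
which depends only on $J$. We write $\mathbf{P}_x$ for the law of $Y$, $(\mathcal{G}_t)$ for its filtration and $\zeta_*$
for its lifetime. Under $\mathbf{P}_s$, $s\in C$, we have $\xi_0=0$. The \emph{Lamperti transform} of $Y$ is the process
$(Y_{\tau_t})$ of (\ref{lamp}), with lifetime
\[\zeta=\int_0^{\zeta_*}e^{\bar\xi_t}\,dt=\int_0^{\zeta_*}r(Y_t)\,dt.\]

\begin{lemma}\label{tc}
The Lamperti transformation is a bijection from the MAP's on $Q_C$ onto the possibly killed, right continuous strong
Markov processes on $Q_C$ which satisfy $(\ref{scal})$ and have left limits in $Q_C$ before their lifetime.
\end{lemma}
\begin{proof}
This is the argument of \cite[Theorem 2]{cl}. The additive functionals $\int r$ and $\int1/r$ are continuous, strictly
increasing and finite before the lifetime. The associated time changes preserve the strong Markov property
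\cite[Section V.2]{bg} and are inverse to each other. As $r(gx)=e^{\bar g}r(x)$, they exchange equivariance and
(\ref{scal}).
\end{proof}

The MAP is \emph{irreducible} if $J$ is. Its transform is then a mssMp with the single class $C$. The resolvents of the
MAP and of its transform have the same null sets, so they define the same foliation. An irreducible MAP is either a.s.\
killed or never killed. In the second case $\mathbf{P}_s(\zeta<\infty)$ is harmonic for $J$, hence constant, and it equals
$0$ or $1$ by martingale convergence. So in all cases $\zeta$ is either a.s.\ finite or a.s.\ infinite.

\begin{proposition}\label{over}
The Lamperti transform of an irreducible MAP is in case {\rm(V)} if and only if $\zeta=\infty$ a.s., the foliation is
one-dimensional and, under each $\mathbf{P}_s$, the times $T_b=\inf\{t:\bar\xi_t>b\}$ are finite and the overshoots
$\bar\xi_{T_b}-b$, $b>0$, are tight.
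\end{proposition}
\begin{proof}
Assume (V). The first two conditions are part of Theorem \ref{feller}. By the Feller property, the law of the process
started at $x$ converges in the Skorokhod space, as $x\to o$, to its law started at $o$ \cite[Theorem 19.25]{ka}. Under
the latter, $r$ is bounded on bounded time intervals and, by scaling, exceeds $1$ at a suitable large time with
probability close to $1$. So, for $x$ near $o$, the process enters $\{r>1\}$ and its entrance position is tight, up to
an arbitrarily small probability. By scaling this is the third condition.

Conversely, assume the three conditions and fix $s'\in C$. Let $W_1,W_2,\dots$ be the values of $\bar\xi$ at those points
of an independent unit rate Poisson process at which $J=s'$. This is a random walk, whose steps are not a.s.\ zero
because $\bar v>0$. Let $U^+$ and $U^-$ be the renewal measures of its strict ascending and weak descending ladder
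heights. They give uniformly bounded mass to intervals of length $1$. Splitting the walk at its first maximum and using
the duality lemma \cite[Section XII.2]{fe}, we get for all $z\le b$,
\[\mathbf{E}\Big(\sum_{n\ge1}e^{W_n}\ind_{\{W_1,\dots,W_n\le b\}}\,\Big|\,W_1=z\Big)
=\int_{[0,b-z]}e^{z+a}\,U^+(da)\int_{(-\infty,0]}e^y\,U^-(dy)\le c\,e^b.\]
Summing over $s'$ gives $\mathbf{E}_s\int_0^{T_b}e^{\bar\xi_t}dt\le c'e^b$. Thus, when $x$ tends to a vertex within its leaf,
the transform enters $\{r>1\}$ after a time of bounded mean and at a tight position. So $R_1f(x)$ does not tend to $0$
for positive $f\in\mathcal{C}_0(Q_C)$, and (F) fails.
\end{proof}

\subsection{Recurrent extensions along the leaves.}

For a MAP on $Q_C$, let $F_t(u)$ be the matrix with entries $\mathbf{E}_s(e^{u\bar\xi_t};J_t=s')$, $s,s'\in C$.

\begin{definition}\label{defsp}
A \emph{spider} on $Q_C$ consists of a MAP, not necessarily irreducible, with $\zeta<\infty$ a.s.\ from every point, a
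one-dimensional foliation preserved by this MAP, a number $\theta\in(0,1)$, and a probability row vector $w$ on $C$ with
positive entries, such that
\begin{equation}\label{cramer}
wF_t(\theta)\le w\quad\mbox{for all }t\ge0.
\end{equation}
\end{definition}

Given a spider, let $U_\lambda$ be the (unnormalized) resolvent of the Lamperti transform and let
$\phi_\lambda(x)=\mathbf{E}_x(e^{-\lambda\zeta})=1-\lambda U_\lambda1(x)$. On a leaf $L$, let $\ell$ be the measure which is a
copy of a fixed Haar measure of $H$ on each $H$-orbit. Set
\[m(dx)=w_{\sign(x)}\,r(x)^{1-\theta}\,\ell(dx),\qquad n_\lambda=m-\lambda\, mU_\lambda,\]
\begin{equation}\label{ext}
R_\lambda(x,\cdot)=\lambda U_\lambda(x,\cdot)+\phi_\lambda(x)\,\frac{n_\lambda}{n_\lambda(1)},\qquad x\in L.
\end{equation}

\begin{proposition}\label{spider}
\begin{itemize}
\item[$(i)$] For every spider, $(\ref{ext})$ is the resolvent of a class of type {\rm(V)} with the given foliation. The
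Feller process on $Q_C\cup V_C$, killed on hitting $V_C$, is the Lamperti transform of the given MAP. Distinct spiders give
distinct resolvents.
\item[$(ii)$] A class of type {\rm(V)} is given either by a spider or by the Lamperti transform of an irreducible MAP
with $\zeta=\infty$. In both cases, the process started at a vertex is a.s.\ not at a vertex at any fixed time $t>0$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ By (\ref{cramer}), the formula
\[\mathbf{P}^*_{s'}(J_t=s,\,-\xi_t\in dz)=\frac{w_s}{w_{s'}}\,e^{\theta\bar z}\,\mathbf{P}_s(J_t=s',\,\xi_t\in dz)\]
defines a MAP, and a change of variables shows that the two MAP's are in duality with respect to $m/r$. Now
\[U_\lambda f(x)=\mathbf{E}_x\int_0^{\zeta_*}\exp\Big(-\lambda\int_0^tr(Y_u)\,du\Big)\,r(Y_t)f(Y_t)\,dt,\]
and likewise for $U^*_\lambda$. Reversing the paths on $[0,t]$ shows that $U_\lambda$ and $U^*_\lambda$ are in duality with
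respect to $m$. Hence $n_\lambda=\phi^*_\lambda\,m$, where $\phi^*_\lambda(x)=\mathbf{E}^*_x(e^{-\lambda\zeta})$, and
\[n_\lambda(1)\le c\,\lambda^{\theta-1}\sum_{s\in C}\mathbf{E}^*_s(\zeta^{\theta-1}).\]
This is finite. Indeed, $e\zeta$ is at least the first time at which $J$ jumps, or killing occurs, or $|\bar\xi|>1$,
so that $\mathbf{P}^*_s(\zeta\le t)=O(t)$ as $t\to0$.

Let us check that $\zeta<\infty$, $\mathbf{P}^*$-a.s. Fix $s$, let $N$ be the first integer $n\ge1$ with $J_n=s$, and let
$\Psi(u)=\mathbf{E}_s(e^{u\bar\xi_N};N<\infty)$. The renewal sequence $F_n(\theta)_{ss}$ is bounded by $1$, which forces
$\Psi(\theta)\le1$. By the Cauchy--Schwarz inequality, $\Psi(\theta/2)<1$ unless $N<\infty$ and $\bar\xi_N=0$ a.s. The
latter would give $\zeta=\infty$, $\mathbf{P}_s$-a.s. So $\sum_nF_n(\theta/2)_{ss}<\infty$ for every $s$, and the nonnegative
matrix $F_1(\theta/2)$ has spectral radius less than $1$. It follows that
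\[\beta(s'):=\mathbf{E}^*_{s'}\int_0^{\zeta_*}e^{\theta\bar\xi_t/2}\,dt
=\sum_s\frac{w_s}{w_{s'}}\int_0^\infty F_t(\theta/2)_{ss'}\,dt\in(0,\infty).\]
The nonnegative $\mathbf{P}^*$-supermartingale $\beta(J_t)e^{\theta\bar\xi_t/2}\ind_{\{t<\zeta_*\}}$ has bounded paths. Thus
$\bar\xi$ is bounded above and $e^{\theta\bar\xi/2}$ is integrable in time, whence $\zeta<\infty$. Consequently
$n_\lambda$ is equivalent to $m$ and increases to $m$ as $\lambda\downarrow0$.

The resolvent equations for $U$ and $U^*$ give
\begin{equation}\label{nl}
(\mu-\lambda)U_\lambda\phi_\mu=\phi_\lambda-\phi_\mu,\qquad(\mu-\lambda)\,n_\lambda U_\mu=n_\lambda-n_\mu,
\end{equation}
and therefore $(\mu-\lambda)n_\lambda(\phi_\mu)=\mu n_\mu(1)-\lambda n_\lambda(1)$. Substituting these three identities
shows that (\ref{ext}) satisfies the first equation in (\ref{res}). The second one holds because the image of $m$ by $g$
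is proportional to the corresponding measure on $gL$. Also $R_\lambda(x,\cdot)\to\delta_x$, and the support of
$R_\lambda(x,\cdot)$ is the leaf of $x$. So Theorem \ref{feller} applies, by Remark \ref{only}, and the foliation is the given
one. As $\phi_\lambda(x)\to1$ when $r(x)\to0$, we are in case (V), with $R_\lambda(o,\cdot)=n_\lambda/n_\lambda(1)$.

Run the Lamperti transform until $\zeta$, and then an independent copy of the Feller process from $o$. By (\ref{ext}), this
right continuous process has the same one-dimensional distributions as the Feller process, from every starting point.
Considering $\{t<\zeta\}$ and $\{t\ge\zeta\}$ separately, we see that it is Markov, so it is the Feller process. Thus the
resolvent determines the MAP, the foliation, and each $n_\lambda$ up to a factor. By (\ref{nl}) this factor does not
depend on $\lambda$. So $m$ is determined up to a constant, and $\theta$ and $w$ are determined.\\

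$(ii)$ Let $\zeta$ be the hitting time of $V_C$ by the Feller process. By quasi-left continuity, its left limits before
$\zeta$ lie in $Q_C$. By Lemma \ref{tc}, the process killed at $\zeta$ is the transform of a MAP, which preserves the
foliation. If $\zeta=\infty$ a.s.\ from every point of $Q_C$, this MAP is irreducible and the process never returns to a
vertex.

Assume the contrary, and start from a vertex $o$, with leaf $L$. The infimum of the positive times spent at $o$ and the
supremum of all times spent at $o$ have laws invariant under multiplication by $e^{\bar v}$. So they take their values
in $\{0,\infty\}$. Since $R_1(o,\cdot)$ charges each $Q_s$, the former is finite with positive probability. By
Blumenthal's law it is a.s.\ zero, and so the latter is a.s.\ infinite. Hence $o$ is regular for itself and recurrent.
The probability that $\zeta<\infty$ depends only on the sign of the starting point, so it is always $1$.

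The process spends no time at $o$, so the inverse local time at $o$ is a subordinator without drift. By Kesten's
theorem \cite[Proposition 1.9]{be}, a fixed $t>0$ is a.s.\ outside the closed range of such a subordinator. This proves
the last assertion.

Let $\mathbf{n}$ be It\^o's measure of the excursions from $o$ and $(\eta_t)$ its entrance law. The standard excursion
formula \cite{ro} is (\ref{ext}) with $n_\lambda=\int_0^\infty e^{-\lambda t}\eta_t\,dt$. For $h\in H$, the map
$X\mapsto(hX_{e^{-\bar h}t})_{t\ge0}$ preserves the law of the process started at $o$, so it multiplies $\mathbf{n}$ by a
constant. This constant is multiplicative in $h$ and monotone in $\bar h$, so that for some $\theta$,
\[\mathbf{n}(\zeta>e^{-\bar h}t)=e^{\theta\bar h}\,\mathbf{n}(\zeta>t).\]
From $\mathbf{n}(\zeta\wedge1)<\infty$ and $\mathbf{n}(\zeta=\infty)=0$ we get $0<\theta<1$.

Let $m=\int_0^\infty\eta_t\,dt$, so that $n_\lambda=m-\lambda mU_\lambda$. This is a Radon measure, because $\phi_1$ is
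positive and continuous and $m(\phi_1)=\mathbf{n}(1-e^{-\zeta})<\infty$. It satisfies
$m(hB)=e^{(1-\theta)\bar h}m(B)$ and charges each $Q_s$. After normalizing $\mathbf{n}$, we thus have
$m=w\,r^{1-\theta}\ell$ with $w$ as in Definition \ref{defsp}. Finally, $m$ is the increasing limit of $\eta_tU_0$ as
$t\downarrow0$, and $U_0(x,dy)/r(y)$ is the potential kernel of the MAP. So $m/r=w\,r^{-\theta}\ell$ is excessive for the MAP.
The semigroup of the MAP sends this measure to $(wF_t(\theta))\,r^{-\theta}\ell$, and (\ref{cramer}) follows. Formula
(\ref{ext}) extends from $L$ to the other leaves by scaling.
\end{proof}

\subsection{The complete Lamperti representation.}

We now list the data which describe a mssMp.

\begin{definition}\label{system}
A \emph{Lamperti system} on $E$ consists of the following.
\begin{itemize}
\item[$(a)$] A partition of the regular signs of $E$ into sets $C$, the elements of each having the same zero coordinates,
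and on each $Q_C$ either an irreducible MAP or a spider. A partition of the singular points of $E$ into two unions of
strata $A\ni\partial$ and $D$.
\end{itemize}
These data define $\hat E$ as before, vertices being added for the spiders and for the MAP's which satisfy the
conditions of Proposition \ref{over}.
\begin{itemize}
\item[$(b)$] An equivariant Markov kernel $\iota$ from $E$ to $\hat E$, such that $\iota(y,\cdot)=\delta_y$ for $y\notin D$,
and $\iota(y,\cdot)$ is carried by the vertices lying over $y$ for $y\in D$.
\item[$(c)$] For each irreducible MAP in $(a)$ with $\zeta<\infty$, an equivariant Markov kernel $\rho$ into $\hat E$. If the MAP
is killed, $\rho$ is defined on the strata where the killing rate is positive. Otherwise $\rho$ is defined on $Q_C$ and
is constant on leaves. The sets $C$ can be ordered so that each $\rho$ leads only to $A$ and to later spaces $\hat Q_{C'}$.
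\end{itemize}
We impose one compatibility condition.
\begin{itemize}
\item[$(d)$] If $\mathbf{P}_x(\zeta=t)>0$ for some $x\in Q_C$ and $t<\infty$, then $\rho(x,\cdot)$, or for a spider the
Dirac mass at the vertex of $x$, is of the form $\sigma\iota$ for a probability measure $\sigma$ on $E$.
\end{itemize}
\end{definition}

\begin{remark}\label{atoms}
An equivariant kernel on $Q_s$ amounts to one probability measure, invariant under the stabilizer of $s$. So a system
consists of finitely many MAP's, foliations, numbers and measures. Condition $(d)$ says that a point reached at a fixed
time must be visible in $E$, and it concerns only degenerate MAP's. Indeed, killing occurs at a rate, so that
$\mathbf{P}_x(\zeta=t,\zeta_*<\infty)=0$. If $\mathbf{P}_x(\zeta=t)>0$, the martingale $\mathbf{P}_x(\zeta=t\,|\,\mathcal{G}_u)$
tends to $1$ on $\{\zeta=t\}$, where it is bounded by the largest atom of $\zeta$ under the laws $\mathbf{P}_s$. Hence $\zeta$ is
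deterministic for some starting point.
\end{remark}

A system defines a right continuous process $\hat X$ on $\hat E$. It is constant in $A$. In a space $\hat Q_C$ with
vertices, it is the Feller process given by Proposition \ref{over} or \ref{spider}. In any other $Q_C$, entered at a
point $x$, it is the Lamperti transform (\ref{lamp}) up to time $\zeta$. If $\zeta<\infty$, it then starts afresh from a point
chosen with law $\rho(Y_{\zeta_*-},\cdot)$ if the MAP is killed, and with law $\rho(x,\cdot)$ otherwise. There are finitely
many such steps. Let $\hat P_t(z,\cdot)$ be the law of $\hat X_t$ started at $z$.

Define $\pi:\hat E\to E$ by $\pi(z)=z$ if $z$ is not a vertex, $\pi(o)=y$ if $o$ lies over $y\in D$, and $\pi(o)=\partial$ for
the other vertices. We regard maps as kernels, so that $\iota\pi=I$.

\begin{theorem}\label{main}
Let $\alpha\in\R^d$ and let $E$ be any union of strata. For every Lamperti system on $E$,
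\begin{equation}\label{rep}
P_t=\iota\,\hat P_t\,\pi,\qquad t\ge0,
\end{equation}
is the transition function of a mssMp with index $\alpha$.

Conversely, every mssMp on $E$ with index $\alpha$ is obtained in this way from exactly one Lamperti system, and it has
$\pi(\hat X)$ as a modification.
\end{theorem}
\begin{proof}
Take a system. The process $\hat X$ is Markov, as one sees by induction from the last set $C$, considering
$\{t<\zeta\}$ and $\{t\ge\zeta\}$ separately. For a MAP which is not killed, this uses that the process stays in its leaf,
on which $\rho$ is constant. By equivariance of the kernels $\rho$, $(\hat P_t)$ satisfies (\ref{scal}).

A measure $\nu$ on $\hat E$ is of the form $\sigma\iota$ if and only if $\nu\pi\iota=\nu$. This property is preserved by
mixtures and holds when $\nu$ does not charge the vertices. We claim that $\hat P_t(z,\cdot)$ has it for all $z$ and $t>0$.
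This is clear for $z\in A$, and follows from Proposition \ref{spider} $(ii)$ for a vertex. For $z\in Q_C$, let $\zeta$ be the
exit time from $Q_C$ and split $\hat P_t(z,\cdot)$ according to $\{\zeta>t\}$, $\{\zeta=t\}$ and $\{\zeta<t\}$. The first part
is carried by $Q_C$. The second is covered by $(d)$ and Remark \ref{atoms}. The third is a mixture of measures
$\hat P_u(z',\cdot)$ with $u>0$, where $z'$ is a vertex or lies in $A$ or in a later class. The claim follows by induction.

Thus (\ref{rep}) gives $P_t\iota=\iota\hat P_t$, and so $P_tP_u=\iota\hat P_t\hat P_u\pi=P_{t+u}$. Property (\ref{scal}) holds
because $\iota$ and $\pi$ are equivariant. Property (\ref{cont}) follows from the right continuity of $\hat X$; at a gate
$y$ we use that a leaf whose vertex lies over $y$ tends to $y$ as $r\to0$.\\

Conversely, take a mssMp, with its classes, its sets $A$ and $D$, and the objects $\iota$ and $\hat X$ of Proposition
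\ref{version}. That proposition gives $(b)$ and shows that $\pi(\hat X_t)=X_t$ a.s.\ for every $t$. Killed on leaving
$\hat Q_C$, the process $\hat X$ is the Feller process of Theorem \ref{feller}. In case (F), Lemma \ref{tc} shows that
it is the transform of a MAP, which is irreducible since $C$ is a class. Case (V) is described by Proposition
\ref{spider}. This gives $(a)$.

Let $C$ be a class which is not closed. Its exit time $\zeta$ is a.s.\ finite, and $Z=\hat X_\zeta$ lies in $A$ or in a
class which does not lead back to $C$. By the strong Markov property the process starts afresh from $Z$. We have to
find the law of $Z$ given the path before $\zeta$.

Suppose that the MAP is killed. Let $T$ be the first time at which $J$ jumps or is killed. For a Borel set
$B\subset\hat E$, let $\Gamma=\{T=\zeta_*,\ Z\in\xi_{T-}B\}$. By scaling, $\p_x(\Gamma)$ has the same value $p_s(B)$ for all
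$x\in Q_s$. The strong Markov property at time $\int_0^te^{\bar\xi_u}du$ gives, for $\Lambda\in\mathcal{G}_t$,
\[\p_x(\Lambda\cap\{T>t\}\cap\Gamma)=\p_x(\Lambda\cap\{T>t\})\,p_s(B).\]
So $\Gamma$ is independent of $\mathcal{G}_{T-}$. When the killing rate at $s$ is positive, set
$\rho(gs,gB)=p_s(B)/p_s(\hat E)$. This is well defined and equivariant, because $p_s$ is invariant under the stabilizer
of $s$. On $\{T=\zeta_*\}$, the conditional law of $Z$ is $\rho(Y_{\zeta_*-},\cdot)$. Applying the strong Markov property at
the successive jumps of $J$, we obtain the same conclusion everywhere.

Suppose now that the MAP is not killed, and let $\rho(x,\cdot)$ be the law of $Z$ under $\p_x$. This kernel is equivariant.
For $f\in\mathcal{C}_b(\hat E)$, the function $\rho f$ is therefore continuous, and
$\e_x(f(Z)\,|\,\mathcal{G}_t)=\rho f(Y_t)$. By Lemma \ref{cd}, applied to the resolvent of the MAP, $\rho f$ is constant on
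leaves. So this martingale is constant, and $Z$ is independent of the whole path of $Y$. This gives $(c)$, and shows
that $\hat X$ is the process defined by these data.

Suppose that $\p_x(\zeta=t)>0$, where $\zeta$ is the exit time from $Q_C$. By Remark \ref{atoms}, $\{\zeta=t\}$ is a.s.\ the
event that the clock $\int du/r(\hat X_u)$, run inside $Q_C$, explodes at time $t$. So it belongs to $\mathcal{F}_t$ up to a
null set. By Proposition \ref{version}, the law of $\hat X_t$ given this event has the form $\sigma\iota$. This law is
$\rho(x,\cdot)$ by the independence just proved, or the Dirac mass at the vertex for a spider. This is $(d)$.

It remains to prove uniqueness. If $(P_t)$ comes from a system, the sets $C$ are its classes, by irreducibility and the
ordering in $(c)$, and $D$ is its set of gates. The resolvent then determines $\hat E$, the law of $\hat X$, and
$\iota=\lim R_\lambda$. The MAP's and the spiders are determined by Lemma \ref{tc} and Proposition \ref{spider}. The
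kernels $\rho$ are determined as equivariant conditional laws of $\hat X_\zeta$.
\end{proof}

In example (\ref{ex1}), each class is a spider with $H=\R e_1$, $\theta=1/2$ and $w=(1/2,1/2)$, and the gates are the
points $(0,x_2)$, $x_2\ne0$. Other values of $w$ give skew Brownian motions. In example (\ref{ex2}), the classes are the
pairs $\{s,-s\}$, with $H=\R(1,\dots,1)$ and the same $\theta$ and $w$. There is one vertex for each line through the origin
which meets the open orthants. In the setting of \cite{cl} we obtain the following.

\begin{corollary}\label{orth}
Let $X$ be a mssMp such that $E\setminus\{\partial\}$ is a union of open orthants. Its semigroup is Feller on
$E\setminus\{\partial\}$ if and only if no class is of type {\rm(V)}, and $X$ is then the Lamperti transform of a single MAP.
This is always the case if there is no starting point from which $X$ stays forever on finitely many curves
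$\{(uv)y:u\in\R\}$ with $\bar v>0$.
\end{corollary}
\begin{proof}
A class of type (V) is closed, so it prevents the Feller property. If there is none, repeat Step 1 of the proof of
Theorem \ref{feller} on the whole of $E\setminus\{\partial\}$. Any limit $\psi$ solves $K\psi=\psi$ and vanishes on the closed
classes, by (F). The chain with kernel $K$ is a.s.\ killed or enters a closed class, so $\psi=0$. Hence the resolvent is
Feller, and Lemma \ref{tc} applies with the set of all signs of $E$.
\end{proof}

In particular, the transform of an irreducible MAP fails to be Feller only in the one-dimensional situation of
Proposition \ref{over}.

\subsection{Transition functions without continuity.}

We finally drop (\ref{cont}). Let $(P_t)$ be a Borel transition function on $E$, with $\partial$ absorbing, which satisfies
(\ref{scal}). If $\alpha\ne0$, then (\ref{scal}) makes $P_t(x,B)$ jointly measurable in $(t,x)$. If $\alpha=0$ we assume
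this, in order to exclude motions such as $\xi_t=\xi_0+a(t)$ with $a$ additive and discontinuous. Two new things can happen.
The process may jump at time $0$, and it may display at each time an independent choice among finitely many copies of its
position, for instance by taking independent random signs. The next result shows that, for the resolvent, there is
nothing else.

\begin{theorem}\label{nocont}
There are a union of strata $E^\circ\subset E$, a Lamperti system on $E^\circ$ without gates, not necessarily satisfying
$(d)$, with normalized resolvent $\hat R_\lambda$ on $\hat E^\circ$, and equivariant Markov kernels $\iota$ from $E$ to
$\hat E^\circ$ and $\kappa$ from $E^\circ$ to $E$, such that $\kappa\iota=I$, each $\kappa(x,\cdot)$ has finite support, and
\[R_\lambda=\iota\,\hat R_\lambda\,\kappa,\qquad\lambda>0.\]
Conversely, for any such data this formula defines Markov kernels which satisfy $(\ref{res})$.
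\end{theorem}
\begin{proof}
The formula makes sense because $\hat R_\lambda$ does not charge the vertices, and the converse follows from
$\kappa\iota=I$.

Let $E'$ be the union of the strata charged by some $R_1(x,\cdot)$. Let $\sigma$ be a probability measure equivalent to
Lebesgue measure on each stratum of $E$, and let $m=\sigma R_1$. The null sets of $m$ are invariant under the action, so
$m$ is equivalent to Lebesgue measure on each stratum of $E'$. By (\ref{res}), the operators
$\frac{\lambda}{\lambda+1}R_{\lambda+1}$ are contractions of $L^2(m)$. The ergodic theorem for pseudo-resolvents
\cite[Section VIII.4]{yo} shows that they converge strongly, as $\lambda\to\infty$, to a projection $\Pi$ onto the closure
of their common range. Being a positive contraction with $\Pi1=1$, this projection is the conditional expectation given
the map $x\mapsto R_1(x,\cdot)$. By (\ref{res}), it commutes with the action on bounded functions.

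Write $x\sim y$ if $R_1(x,\cdot)=R_1(y,\cdot)$. Then the same equality holds for all $\lambda$, so $\sim$ is invariant under
the action. Let $\kappa'$ be a regular version of $\Pi$ which is constant on equivalence classes. For a.e.\ $x$, the
measure $\kappa'(x,\cdot)$ is carried by the class of $x$ and charges the stratum of $x$. Suppose that $gx\sim x$ for one,
and hence for all, $x$ in a stratum of $E'$. For a.e.\ such $x$, the probability measure $\kappa'(x,\cdot)$ is invariant
under $g$, so it is carried by fixed points of $g$. Hence $g$ fixes the stratum pointwise.

An equivalence class therefore has at most one point in each stratum of $E'$. These strata fall into families, within
which $\sim$ gives equivariant bijections. Choose one stratum in each family, including $\{\partial\}$, and call their union
$E^\circ$. Let $p(x)$ be the point of $E^\circ$ equivalent to $x\in E'$. The functions $\kappa'(\cdot,Q_s)$ are a.e.\ invariant
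under each $g$, hence a.e.\ constant on each stratum. So there is an equivariant kernel $\kappa$, with $\kappa(x,\cdot)$
carried by the finite set $p^{-1}(x)$, such that $\Pi f=(\kappa f)\circ p$ a.e.

Let $f$ be bounded and continuous on each stratum. From $R_2\Pi=R_2$ we get $R_2f=R_2((\kappa f)\circ p)$ a.e., hence on
$E'$ by continuity. By (\ref{res}) and $R_\lambda=\lim_{\mu\to\infty}R_\mu R_\lambda$, it follows that
$R_\lambda=R_\lambda p\kappa$ on $E$, for all $\lambda$.

The kernels $R^\circ_\lambda=R_\lambda p$ on $E^\circ$ satisfy (\ref{res}). If $f$ is continuous with compact support in a
stratum of $E^\circ$, then $R^\circ_\lambda f\to f$ in measure. By (\ref{equi}) these functions are equicontinuous on each stratum,
so the convergence is pointwise. Thus $R^\circ_\lambda(x,\cdot)\to\delta_x$ in the topological sum of the strata. If $x$ is
singular, scaling by its stabilizer shows that the restriction of $R^\circ_\lambda(x,\cdot)$ to its stratum does not depend on
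$\lambda$, so $R^\circ_\lambda(x,\cdot)=\delta_x$. If $x$ is regular, its zero coordinates are preserved, as in Proposition
\ref{points}.

By Remark \ref{only}, Theorem \ref{feller} applies to $R^\circ_\lambda$. The construction of $\hat X$ and $\iota$ in Proposition
\ref{version} used only that theorem, the Markov property, and the fact that $D$ is not charged by the resolvent. It
applies to $p(X_t)$, with $E\setminus E'$ in place of $D$. It yields $R_\lambda p=\iota\hat R_\lambda$, with
$\iota(y,\cdot)=\delta_{p(y)}$ for $y\in E'$, so that $\kappa\iota=I$. The derivation of $(a)$ and $(c)$ in the proof of Theorem
\ref{main} used only $\hat X$, and it gives the system. Finally, $R_\lambda=R_\lambda p\kappa=\iota\hat R_\lambda\kappa$.
\end{proof}

\end{document}
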